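\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Four equal masses: an elementary classification]{Planar Central Configurations of Four Equal Masses: An Elementary Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every force exponent $A>2$, four equal masses admit exactly four planar
central configurations up to similarity and relabeling. Huangfu and Shen
recently proved this for $2<A\le3$ with the help of large polynomial
certificates, the remaining exponents being due to Hampton. We give a short
proof that covers all $A>2$ at once and can be checked by hand. One integral
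identity reduces the noncollinear case to the square, the centered equilateral
triangle, and a family of concave kites. In suitable coordinates, the two
equations for these kites are monotone in each variable, and uniqueness follows.
We also recover the nondegeneracy and the Morse indices of the four
configurations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Central configurations are the shapes that a system of $N$ attracting bodies can
keep while it rotates or collapses; we refer to \cite{Moeckel} for background.
For three bodies they were found by Euler and Lagrange. The collinear ones were
counted for every $N$ by Moulton \cite{Moulton}. For four bodies with Newtonian
attraction their number is finite, by a theorem of Hampton and Moeckel
\cite{HM}, but an explicit list is hard to obtain even when the masses are equal.

This paper concerns four unit masses at distinct points
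$q_1,\dots,q_4\in\mathbb R^2$, with mutual distances $r_{ij}$ and center of mass
$q_G$. Given an exponent $A>2$, the configuration is \emph{central} if
\begin{equation}\label{eq:cc}
 \lambda(q_i-q_G)=\sum_{j\ne i}\frac{q_i-q_j}{r_{ij}^{A}},
 \qquad i=1,\dots,4,
\end{equation}
for some $\lambda>0$. Newton's law is the case $A=3$.

Albouy \cite{Albouy95} showed that every noncollinear solution has an axis of
symmetry, and then listed the solutions for $A=3$ by computer algebra
\cite{Albouy96}. One of them is a concave kite with a single axis. Its
uniqueness for other exponents is the subject of Problem~11 of Albouy, Cabral,
and Santos \cite{ACS}. Hampton \cite{Hampton} settled the range $A\ge3$ and
computed the Morse indices there.

The range $2<A\le3$ was completed by Huangfu and Shen \cite{HS}. They solve one
of the two kite equations and study the other along the resulting curve, which
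they divide into three arcs. Two arcs are excluded by separate estimates. On the
third they prove a convexity inequality, which rests on the positivity of a
polynomial with $348$ terms in five variables.

Our purpose is to prove the classification without such calculations, and
without relying on any of the results just quoted.

\begin{theorem}\label{thm:classification}
Let $A>2$. Up to similarity and relabeling, four equal masses have exactly four
planar central configurations: the square, the equilateral triangle with a body
at its center, one further concave kite, and one collinear configuration. This
last kite, which we call nontrivial, has exactly one reflection axis.
\end{theorem}

This contains the answer to Problem~11 of \cite{ACS}.

\begin{corollary}\label{cor:problem11}
For each $A>2$, exactly one planar central configuration of four equal masses,
up to similarity and relabeling, has a single reflection axis.
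\end{corollary}

The same method gives the second theorem of \cite{HS}. Following
\cite{Hampton}, put
\[
 f_A=2\sum_{i=1}^4|q_i|^2+U_A,
 \qquad
 U_A=\frac1{A-2}\sum_{i<j}r_{ij}^{2-A}.
\]
The critical points of $f_A$ are the solutions of \eqref{eq:cc} with $q_G=0$ and
$\lambda=4$. We regard $f_A$ as a function on the manifold $\mathcal C$ of
collision-free configurations modulo rotations about the origin.

\begin{theorem}\label{thm:morse}
Let $A>2$. Every critical point of $f_A$ on $\mathcal C$ is nondegenerate, and
the Morse polynomial is $M_A(s)=6+24s+20s^2$.
\end{theorem}

The proof of Theorem~\ref{thm:classification} has two steps. First, we write the
squared distances as Stieltjes integrals and obtain an identity whose integrand
often has an evident sign. This one identity proves the symmetry, settles the
convex case, and excludes the kites whose base is longer than their legs.
Second, we describe the remaining kites by two parameters $(m,\tau)$, where
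$\tau$ is the slope of a line through the centered triangle. This removes the
trivial solution from the equations. Each equation is then monotone in each
parameter, and the signs allow only one solution.

Several ingredients come from earlier work. We start from Dziobek's relations
\cite{Dziobek}, in the form given by Albouy, Fu, and Sun \cite{AFS}. The idea of
proving symmetry by comparing three of the numbers $t_i$ of
Section~\ref{sec:identity} is due to Albouy \cite{Albouy95}. As in \cite{HS}, we
follow one kite equation along the zero set of the other, and we split the
Hessian by the reflection. Formula \eqref{eq:hessian-dziobek} for the Hessian
appears for $A=3$ in Tomar \cite[Proposition~3.1]{Tomar}; see also Santoprete
\cite{Santoprete}. What is new, as far as we know, is the integral identity and
the monotone form of the kite equations.

Section~\ref{sec:reduction} reduces the problem to two scalar equations, and
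Section~\ref{sec:kite} solves them. Theorem~\ref{thm:classification} is proved
in Section~\ref{sec:completion}. Section~\ref{sec:morse}, which is not needed
for the classification, contains the proof of Theorem~\ref{thm:morse}.

\section{Symmetry and the kite equations}\label{sec:reduction}

In this section we show that a noncollinear central configuration is a square or
a concave kite, and we derive the equations for the kite. Throughout the paper,
\[
 \gamma=\frac A2>1,\qquad \kappa=\frac\lambda4,\qquad
 s_{ij}=r_{ij}^2,\qquad \beta_{ij}=\kappa-s_{ij}^{-\gamma}.
\]
Since $4(q_i-q_G)=\sum_j(q_i-q_j)$, equation \eqref{eq:cc} reads
\begin{equation}\label{eq:stress}
 \sum_{j\ne i}\beta_{ij}(q_i-q_j)=0,\qquad i=1,\dots,4.
\end{equation}

\subsection{Dziobek's relations}

A noncollinear configuration determines, up to a factor, a nonzero vector
$\Delta\in\mathbb R^4$ with
\begin{equation}\label{eq:Delta}
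 \sum_i\Delta_i=0,\qquad \sum_i\Delta_iq_i=0.
\end{equation}
Expanding the squares, we find for any $E_1,\dots,E_4\in\mathbb R^2$ that
\begin{equation}\label{eq:square}
 \sum_{i<j}\Delta_i\Delta_j|E_i-E_j|^2=-\Bigl|\sum_i\Delta_iE_i\Bigr|^2 .
\end{equation}
The next lemma is classical; we include its short proof.

\begin{lemma}\label{lem:dziobek}
A noncollinear configuration satisfies \eqref{eq:stress} if and only if
\begin{equation}\label{eq:dziobek}
 \beta_{ij}=\mu\Delta_i\Delta_j\qquad(i\ne j)
\end{equation}
for some real $\mu$. In that case $\mu>0$ and no $\Delta_i$ vanishes.
\end{lemma}

\begin{proof}
Choose $\beta_{ii}$ so that the symmetric matrix $(\beta_{ij})$ has zero row
sums. Then \eqref{eq:stress} says that every row is a multiple of $\Delta$, and
by symmetry the matrix is $\mu\Delta\Delta^T$. The converse follows from
\eqref{eq:Delta}.

Let $s_0=\kappa^{-1/\gamma}$. Each $\beta_{ij}$ has the sign of $s_{ij}-s_0$,
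and the six distances of a planar configuration cannot all be equal. Using
\eqref{eq:square} with $E=q$, we obtain
\[
 0<\sum_{i<j}\beta_{ij}(s_{ij}-s_0)
 =-\mu s_0\sum_{i<j}\Delta_i\Delta_j=\frac{\mu s_0}2\sum_i\Delta_i^2 .
\]
Hence $\mu>0$. If $\Delta_i=0$, the other three bodies are collinear by
\eqref{eq:Delta} and equidistant from $q_i$ by \eqref{eq:dziobek}, which is
impossible.
\end{proof}

Thus either two of the $\Delta_i$ are positive and two are negative, and the
configuration is \emph{convex}, or three have the same sign, and the
configuration is \emph{concave}.

\subsection{An integral identity}\label{sec:identity}

In this subsection we rescale a noncollinear central configuration so that
$\kappa=1$, and we rescale $\Delta$ so that $\mu=1$. Put
$x_{ij}=\Delta_i\Delta_j$. By \eqref{eq:dziobek}, we have $x_{ij}<1$ and
$s_{ij}=(1-x_{ij})^{-1/\gamma}$. Since $\gamma>1$, the substitution
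$w-1=(1-x_{ij})u$ gives the Stieltjes representation
\begin{equation}\label{eq:stieltjes}
 s_{ij}=\int_1^\infty\frac{d\nu(w)}{w-x_{ij}},
 \qquad d\nu(w)=C\,(w-1)^{-1/\gamma}\,dw,
\end{equation}
where $1/C=\int_0^\infty u^{-1/\gamma}(1+u)^{-1}du>0$. For
$\{i,j,k,l\}=\{1,2,3,4\}$, define
\[
 R_l(w)=
 \frac{w\Delta_l+2\Delta_i\Delta_j\Delta_k}{(w-x_{ij})(w-x_{ik})(w-x_{jk})}
 +\frac{\Delta_l^3}{(w-x_{il})(w-x_{jl})(w-x_{kl})}.
\]
Both denominators are positive for $w>1$.

\begin{lemma}\label{lem:identity}
If $\Delta_i,\Delta_j,\Delta_k$ are pairwise distinct, then
$\int_1^\infty R_l\,d\nu=0$.
\end{lemma}

\begin{proof}
We may take $l=4$. By \eqref{eq:Delta}, the number
$t_i=\sum_{j\ne i}\Delta_js_{ij}$ equals $\sum_j\Delta_j|q_j|^2$, so it does not
depend on $i$. By \eqref{eq:stieltjes},
\[
 t_i=\int_1^\infty T_i\,d\nu,
 \qquad T_i(w)=\sum_{j\ne i}\frac{\Delta_j}{w-x_{ij}}.
\]
For $i\le3$, let $d_i=\prod_{j\le3,\,j\ne i}(\Delta_i-\Delta_j)$. Since
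$\sum_{i\le3}1/d_i=0$, we have $\sum_{i\le3}t_i/d_i=0$. It therefore suffices to
show that $\sum_{i\le3}T_i/d_i=R_4$.

The terms with $j=4$ form the second divided difference of
$y\mapsto\Delta_4/(w-\Delta_4y)$ at $\Delta_1,\Delta_2,\Delta_3$, which is the
second fraction in $R_4$. The other terms add up to a rational function that
vanishes at infinity and has at most simple poles at the distinct points
$x_{12},x_{13},x_{23}$. Its residue at $x_{12}$ is
\[
 \frac{\Delta_2}{d_1}+\frac{\Delta_1}{d_2}
 =\frac{\Delta_3-\Delta_1-\Delta_2}{(\Delta_1-\Delta_3)(\Delta_2-\Delta_3)}
 =\frac{\Delta_4+2\Delta_3}{(\Delta_1-\Delta_3)(\Delta_2-\Delta_3)}.
\]
The first fraction in $R_4$ has the same residue there. By symmetry, the
residues also agree at $x_{13}$ and $x_{23}$, so the two functions coincide.
\end{proof}

We apply this identity three times.

\begin{proposition}\label{prop:symmetry}
A convex central configuration is a square. For a concave central configuration,
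after relabeling, $\Delta$ is proportional to
\begin{equation}\label{eq:kite-Delta}
 (1,\ 1,\ m-1,\ -m-1)\qquad\text{with } m\ge2 .
\end{equation}
If $m=2$, the configuration is the centered equilateral triangle.
\end{proposition}

\begin{proof}
In the convex case $\Delta_1\Delta_2\Delta_3\Delta_4>0$, so $\Delta_lR_l(w)>0$
for every $l$ and every $w>1$. By Lemma~\ref{lem:identity}, the $\Delta_i$ take
only two values. After relabeling, $\Delta$ is therefore proportional to
$(1,-1,1,-1)$. By \eqref{eq:dziobek}, the four sides are equal and so are the
two diagonals. The configuration is a square.

In the concave case we may assume $\Delta_1,\Delta_2,\Delta_3>0>\Delta_4$. Since
$x_{23}<1$ and $x_{12}<1$, we have, for $w>1$,
\[
 2\Delta_1\Delta_2\Delta_3<\Delta_1+\Delta_3<-w\Delta_4 .
\]
Hence $R_4<0$, and two of $\Delta_1,\Delta_2,\Delta_3$ must be equal. After
relabeling, $\Delta=\delta\,(1,1,m-1,-m-1)$ with $\delta>0$ and $m>1$.

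Suppose that $m<2$, and put $n=m^2-1\in(0,3)$. Then
$\Delta_1,\Delta_3,\Delta_4$ are distinct, while $x_{12}=\delta^2$,
$x_{34}=-n\delta^2$, $x_{23}=x_{13}$, and $x_{24}=x_{14}$. Over the positive
denominator $(w-x_{12})(w-x_{13})(w-x_{14})(w-x_{34})$, the numerator of $R_2$
is
\[
 \delta\bigl[(w-2n\delta^2)(w-\delta^2)+\delta^2(w+n\delta^2)\bigr]
 =\delta\bigl[(w-n\delta^2)^2+n(3-n)\delta^4\bigr]>0 .
\]
This contradicts Lemma~\ref{lem:identity}, so $m\ge2$.

Finally, if $m=2$, then $s_{12}=s_{13}=s_{23}$ by \eqref{eq:dziobek}, and
$3q_4=q_1+q_2+q_3$ by \eqref{eq:Delta}.
\end{proof}

\subsection{Coordinates for the kite}

We now drop the normalization $\kappa=\mu=1$ and take $\Delta$ equal to
\eqref{eq:kite-Delta}. By \eqref{eq:dziobek}, the bodies $q_3$ and $q_4$ lie on
the perpendicular bisector of $q_1q_2$. Choosing the scale $r_{34}=1$ and using
\eqref{eq:Delta}, we may write
\begin{equation}\label{eq:coordinates}
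 q_1=\Bigl(-\frac{\sqrt a}2,0\Bigr),\quad
 q_2=\Bigl(\frac{\sqrt a}2,0\Bigr),\quad
 q_3=\Bigl(0,\frac{m+1}2\Bigr),\quad
 q_4=\Bigl(0,\frac{m-1}2\Bigr).
\end{equation}
The squared distances $a=s_{12}$, $b=s_{13}$, and $c=s_{14}$ satisfy
\begin{equation}\label{eq:abc}
 b=c+m,\qquad a=4c-(m-1)^2,
\end{equation}
and \eqref{eq:dziobek} becomes
\begin{equation}\label{eq:four}
\begin{aligned}
 a^{-\gamma}&=\kappa-\mu, & b^{-\gamma}&=\kappa-(m-1)\mu,\\
 c^{-\gamma}&=\kappa+(m+1)\mu,\qquad & 1&=\kappa+(m^2-1)\mu .
\end{aligned}
\end{equation}
Let $m>2$. Since $\mu>0$, these relations force $1<c<a<b$. Eliminating $\kappa$,
we get
\begin{equation}\label{eq:quotients}
 \frac{1-c^{-\gamma}}{(m-2)(m+1)}
 =\frac{c^{-\gamma}-b^{-\gamma}}{2m}
 =\frac{a^{-\gamma}-b^{-\gamma}}{m-2}.
\end{equation}
Conversely, if \eqref{eq:quotients} holds, its common value $\mu$ is positive,
and \eqref{eq:four} holds with $\kappa=a^{-\gamma}+\mu>0$. The kite is then
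central.

The centered triangle is the point $(m,c)=(2,1)$. We replace $c$ by the slope
$\tau>0$ measured from this point:
\begin{equation}\label{eq:tau}
 c=1+(m-2)\tau,\qquad\text{so that}\qquad b-a=(m-2)(m+1-3\tau).
\end{equation}
We also put $X=a/c$ and $Y=b/c$. The two equalities in \eqref{eq:quotients} then
read $F=0$ and $H=1$, where
\begin{align}
 F(m,\tau)&=\frac{c^\gamma-1}{m-2}-\frac{m+1}{2m}\bigl(1-Y^{-\gamma}\bigr),
 \label{eq:F}\\
 H(m,\tau)&=\frac{2m}{m-2}\left(1-\frac{1-X^{-\gamma}}{1-Y^{-\gamma}}\right).
 \label{eq:H}
\end{align}
In summary, the concave central configurations other than the centered triangle
are given by the solutions of
\begin{equation}\label{eq:system}
 F=0,\qquad H=1,\qquad m>2,\quad \tau>0,\quad X>1 .
\end{equation}

\section{Uniqueness of the nontrivial concave kite}\label{sec:kite}

In this section we prove that \eqref{eq:system} has exactly one solution. We
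first show that $F=0$ is a decreasing curve, and then that $H$ increases along
it.

For $x,y>0$, consider the difference quotients
\begin{align*}
 K(x)&=\frac{x^\gamma-1}{x-1}=\gamma\int_0^1(1-u+ux)^{\gamma-1}\,du,\\
 \psi(x,y)&=\frac{x^{-\gamma}-y^{-\gamma}}{y-x}
 =\gamma\int_0^1\bigl((1-u)x+uy\bigr)^{-\gamma-1}du .
\end{align*}
The integrals show that both functions are smooth and positive, that $K'>0$, and
that $\psi_x,\psi_y<0$. Moreover, for $x\le y$,
\begin{equation}\label{eq:psi}
 \psi_y-\psi_x=\gamma(\gamma+1)\int_0^1(1-2u)\bigl((1-u)x+uy\bigr)^{-\gamma-2}du
 \ge0,
\end{equation}
because the last factor is nonincreasing in $u$. By \eqref{eq:abc} and
\eqref{eq:tau},
\begin{equation}\label{eq:FH}
 F=\tau K(c)-\frac{m+1}{2b}K\Bigl(\frac1Y\Bigr),
 \qquad
 H=2(m+1-3\tau)\,\frac{\psi(X,Y)}{\psi(1,Y)} .
\end{equation}
These formulas extend $F$ and $H$ smoothly to $m=2$.

Since $X=4-(m-1)^2/c$ and $Y=1+m/c$, we have
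\[
 X_m=-\frac{(m-1)\bigl(2+(m-3)\tau\bigr)}{c^2},
 \qquad Y_m=\frac{1-2\tau}{c^2}.
\]
Consequently,
\begin{equation}\label{eq:signs-m}
 Y_m>0\quad\text{and}\quad X_m+Y_m<0
 \qquad\text{for } m\ge2,\ 0<\tau<\tfrac12 .
\end{equation}
Also, as $c_\tau=m-2$,
\begin{equation}\label{eq:signs-tau}
 X_\tau\ge0\quad\text{and}\quad Y_\tau\le0
 \qquad\text{for } m\ge2,\ \tau\ge0,
\end{equation}
with strict inequalities when $m>2$.

\begin{lemma}\label{lem:F}
For each $m\ge2$, the function $F(m,\cdot)$ has exactly one positive zero
$\tau_0(m)$, and $\tau_0(m)<1/2$. At this zero, $F_\tau>0$ and $F_m>0$. In
particular, $\tau_0$ is smooth and $\tau_0'<0$.
\end{lemma}

\begin{proof}
The first term of $F$ is $\tau K(c)$, whose $\tau$-derivative is positive. By
\eqref{eq:signs-tau}, the term subtracted in \eqref{eq:F} is nonincreasing in
$\tau$. Hence $F_\tau>0$. Clearly $F(m,0)<0$. Since $b\ge m+1$ and $1/Y<1\le c$,
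formula \eqref{eq:FH} gives $F(m,1/2)>0$. This proves the first assertion.

Now fix $0<\tau<1/2$ and let $m$ increase. Then $c$ and
\[
 \frac b{m+1}=1+\tau\,\frac{m-2}{m+1}
\]
increase, while $1/Y$ decreases by \eqref{eq:signs-m}. Since $K'>0$, formula
\eqref{eq:FH} gives $F_m>0$. The last assertion follows from the implicit
function theorem.
\end{proof}

\begin{lemma}\label{lem:H}
If $m>2$, $0<\tau<1/2$, and $X>1$, then $H_\tau<0$ and $H_m>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:signs-tau}, the positive quantity $1-X^{-\gamma}$ increases with
$\tau$, and the positive quantity $1-Y^{-\gamma}$ decreases. Thus $H_\tau<0$ by
\eqref{eq:H}.

For $H_m$ we use \eqref{eq:FH}. The factor $m+1-3\tau$ is positive and increases
with $m$, and $\psi(1,Y)$ decreases because $Y_m>0$. Finally, $X<Y$ by
\eqref{eq:tau}, so \eqref{eq:psi} and \eqref{eq:signs-m} give
\[
 \frac{\partial}{\partial m}\psi(X,Y)
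 =\psi_x\cdot(X_m+Y_m)+(\psi_y-\psi_x)\,Y_m>0 .\qedhere
\]
\end{proof}

It remains to compare the values of $H$ at the two ends of the curve.

\begin{theorem}\label{thm:kite}
For every $A>2$, the system \eqref{eq:system} has exactly one solution.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:F}, every solution lies on the curve $\tau=\tau_0(m)$. Along
this curve $X$ is strictly decreasing, because $X_m<0$, $X_\tau\ge0$, and
$\tau_0'<0$. At $m=2$ we have $X=3$. At $m=4$ we have $c<2$, so $X<0$. Hence
$X=1$ at a unique $m_1>2$, and the condition $X>1$ means $m<m_1$.

The function $h(m)=H(m,\tau_0(m))$ is continuous on $[2,m_1]$. By
Lemmas~\ref{lem:F} and~\ref{lem:H},
\[
 h'=H_m+H_\tau\tau_0'>0\qquad\text{on }(2,m_1).
\]
By \eqref{eq:H}, $h(m_1)=2m_1/(m_1-2)>1$. At $m=2$ we have $c=1$ and $X=Y=3$, so
$F=0$ gives $4\gamma\tau_0(2)=3-3^{1-\gamma}$. Then \eqref{eq:FH} yields
\begin{equation}\label{eq:h2}
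 h(2)=\frac{4\gamma\bigl(1-\tau_0(2)\bigr)}{3^\gamma-1}
 =\frac{4\gamma-3+3^{1-\gamma}}{3^\gamma-1}<1 .
\end{equation}
Indeed, the function $3^\gamma-3^{1-\gamma}+2-4\gamma$ vanishes at $\gamma=1$,
and for $\gamma\ge1$ its derivative is
$(3^\gamma+3^{1-\gamma})\ln3-4\ge4\ln3-4>0$. (An equivalent inequality occurs in
\cite[Lemma~4.2]{HS}.) Therefore $h$ takes the value $1$ exactly once in
$(2,m_1)$.
\end{proof}

\section{Proof of the classification}\label{sec:completion}

In this section we add the collinear case and collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The square and the centered equilateral triangle are central by symmetry. By
Proposition~\ref{prop:symmetry} and Theorem~\ref{thm:kite}, there is exactly one
other noncollinear central configuration, a concave kite with $a<b$. Its outer
triangle is isosceles and not equilateral. Every symmetry of the kite preserves
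this triangle, so there is exactly one reflection axis.

For the collinear case we use the standard convexity argument. Let
$q_i=(x_i,0)$ with $x_1<x_2<x_3<x_4$. On this convex domain,
\[
 f_A=2\sum_ix_i^2+\frac1{A-2}\sum_{i<j}(x_j-x_i)^{2-A}
\]
is strictly convex and tends to $+\infty$ at the boundary and at infinity. It
therefore has exactly one critical point, which is the unique collinear central
configuration up to similarity and relabeling.
\end{proof}

By uniqueness, the collinear configuration is symmetric:
\begin{equation}\label{eq:collinear-symmetry}
 x_4=-x_1,\qquad x_3=-x_2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:problem11}]
The square has four reflection axes and the centered triangle has three. By
\eqref{eq:collinear-symmetry}, the collinear configuration has two. Only the
nontrivial kite remains.
\end{proof}

\section{The Hessian and the Morse polynomial}\label{sec:morse}

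In this section we prove Theorem~\ref{thm:morse}. We first put the Hessian in a
convenient form, and then examine the four configurations.

\subsection{The reduced Hessian}

Let $q$ be a central configuration with multiplier $\lambda=4\kappa$. The left
side of \eqref{eq:stress} is the gradient of
$W=\frac\kappa2\sum_{i<j}s_{ij}+U_A$. For $E\in(\mathbb R^2)^4$, the Hessian of
$W$ at $q$ is
\begin{gather*}
 \mathcal Q(E)=P(E)+\sum_{i<j}\beta_{ij}|E_i-E_j|^2,\\
 P(E)=2\gamma\sum_{i<j}s_{ij}^{-\gamma-1}
 \bigl((q_i-q_j)\cdot(E_i-E_j)\bigr)^2 .
\end{gather*}
Translations and infinitesimal rotations lie in the kernel of $\mathcal Q$, so
$\mathcal Q$ is defined on the five-dimensional quotient $V$ by these motions.
Since
\[
 f_A(\kappa^{1/A}q)=\kappa^{(2-A)/A}
 \Bigl(W(q)+\frac\kappa2\Bigl|\sum_iq_i\Bigr|^2\Bigr),
\]
the form $\mathcal Q$ on $V$ has the same index and nullity as the corresponding
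critical point of $f_A$ on $\mathcal C$.

If $q$ is noncollinear, \eqref{eq:square} and \eqref{eq:dziobek} give
\begin{equation}\label{eq:hessian-dziobek}
 \mathcal Q=P-\mu|L|^2,\qquad L(E)=\sum_i\Delta_iE_i\in\mathbb R^2 .
\end{equation}
By \eqref{eq:Delta}, $L$ is defined on $V$. The form $P$ is positive definite on
$V$, because a variation that preserves all six distances to first order is an
infinitesimal rigid motion.

\subsection{The square and the collinear configuration}

Write $E_i=(\xi_i,\eta_i)$.

\begin{proposition}\label{prop:square-line}
The square and the collinear configuration are nondegenerate, with indices $0$
and $2$, respectively.
\end{proposition}

\begin{proof}
For the square, take $\Delta=(1,-1,1,-1)$, with the sides $q_1q_2$ and $q_3q_4$
horizontal. On each side $s_{ij}^{-\gamma}=\kappa+\mu>\mu$. Keeping only the
sides in $P$, we get
\[
 P\ge2\gamma\mu\bigl[(\xi_1-\xi_2)^2+(\xi_3-\xi_4)^2
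 +(\eta_1-\eta_4)^2+(\eta_3-\eta_2)^2\bigr]\ge\gamma\mu|L|^2 .
\]
Thus $\mathcal Q\ge(1-1/\gamma)P$ is positive definite on $V$.

For the collinear configuration,
\[
 \mathcal Q=\sum_{i<j}\bigl(\kappa+(A-1)s_{ij}^{-\gamma}\bigr)(\xi_i-\xi_j)^2
 +\sum_{i<j}\beta_{ij}(\eta_i-\eta_j)^2 .
\]
The first sum is positive definite modulo translations. Modulo rigid motions,
the vertical variations have the basis $\eta=(1,0,0,1)$ and $\eta=(0,1,-1,0)$.
By \eqref{eq:collinear-symmetry}, these vectors are $\mathcal Q$-orthogonal, and
$\mathcal Q$ takes on them the values
\[
 2(\beta_{12}+\beta_{13})\qquad\text{and}\qquad
 2(\beta_{12}+\beta_{13})+4\beta_{23}.
\]
Again by \eqref{eq:collinear-symmetry}, equations \eqref{eq:stress} at $q_1$ and
$q_2$ can be written as
\[
 (\beta_{12}+\beta_{14})r_{12}+(\beta_{13}+\beta_{14})r_{13}=0,
 \qquad
 (\beta_{13}+\beta_{23})r_{23}=(\beta_{12}-\beta_{13})r_{12}.
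\]
Since $\beta_{ij}$ increases with $r_{ij}$, the first equation gives
$\beta_{12}+\beta_{13}<\beta_{12}+\beta_{14}<0$, and the second gives
$2\beta_{23}<\beta_{13}+\beta_{23}<0$. Both values are therefore negative.
\end{proof}

\subsection{The two concave configurations}

We use the coordinates \eqref{eq:coordinates}. The reflection in the vertical
axis, combined with the exchange of $q_1$ and $q_2$, splits $V$ into
$\mathcal Q$-orthogonal even and odd subspaces $V^+$ and $V^-$. The vector
$L(E)$ is vertical on $V^+$ and horizontal on $V^-$. By
\eqref{eq:hessian-dziobek}, $\mathcal Q$ is positive definite on a hyperplane in
each of $V^+$ and $V^-$.

\begin{lemma}\label{lem:odd}
For both concave central configurations, $\mathcal Q$ takes a negative value on
$V^-$. Hence $\mathcal Q|_{V^-}$ is nondegenerate and has index $1$.
\end{lemma}

\begin{proof}
For the centered triangle, let $(m,\tau)=(2,\tau_0(2))$. In both cases $F=0$ and
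$1\le c<a\le b$, and \eqref{eq:four} gives $\mu=\psi(c,b)/2$. Since
$K(c)=c^\gamma\psi(1,c)$ and $K(1/Y)=bc^\gamma\psi(c,b)$, the formulas
\eqref{eq:FH} become
\[
 \tau\psi(1,c)=(m+1)\mu,\qquad (m+1-3\tau)\psi(a,b)=H\mu .
\]
Consider the odd variation
\[
 E_1=E_2=0,\qquad E_3=\Bigl(\frac{m-1}{\psi(b,b)},0\Bigr),\qquad
 E_4=\Bigl(-\frac{m+1}{\psi(c,c)},0\Bigr).
\]
As $\psi(x,x)=\gamma x^{-\gamma-1}$, we find $P(E)=aN$ and $L(E)=(N,0)$, where
\[
 N=\frac{(m-1)^2}{\psi(b,b)}+\frac{(m+1)^2}{\psi(c,c)} .
\]
Thus $\mathcal Q(E)=N(a-\mu N)$. Since $\psi$ decreases in each variable and
$H\le1$,
\[
 \mu N\ge\frac\mu{\psi(a,b)}+\frac{(m+1)^2\mu}{\psi(1,c)}
 =\frac{m+1-3\tau}H+(m+1)\tau\ge b\ge a .
\]
For the triangle $H<1$ by \eqref{eq:h2}, and for the nontrivial kite $b>a$. In
either case $\mu N>a$.
\end{proof}

\begin{proposition}\label{prop:concave}
The centered triangle is nondegenerate with index $2$. The nontrivial kite is
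nondegenerate with index $1$ or $2$.
\end{proposition}

\begin{proof}
For the triangle, let $V_0$ be the $P$-orthogonal complement of $\ker L$ in $V$.
The splitting $V=\ker L\oplus V_0$ is $\mathcal Q$-orthogonal, and $\mathcal Q$
is positive definite on $\ker L$. The map $L$ identifies $V_0$ with
$\mathbb R^2$, where the threefold symmetry acts as a rotation by $2\pi/3$.
Hence $\mathcal Q|_{V_0}$ is a multiple of $|L|^2$, and the multiple is negative
by Lemma~\ref{lem:odd}.

For the kite, it remains to prove that $\mathcal Q|_{V^+}$ is nondegenerate. Let
$E$ be an even variation in the kernel of $\mathcal Q$. After adding a vertical
translation to $E$, we may assume that $q+\varepsilon E$ is a kite of the form
\eqref{eq:coordinates} up to scale, with parameters $m(\varepsilon)$ and
$\tau(\varepsilon)$. The components of
$\nabla W(q+\varepsilon E)=O(\varepsilon^2)$ at $q_1$ and $q_3$ show that
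\[
 2\beta_{12}+\beta_{13}+\beta_{14},\qquad
 (m+1)\beta_{13}+(m-1)\beta_{14},\qquad
 (m+1)\beta_{13}+\beta_{34}
\]
are all $O(\varepsilon^2)$. Therefore \eqref{eq:dziobek} holds up to
$O(\varepsilon^2)$, with $\mu=\beta_{12}$, and so $F=O(\varepsilon^2)$ and
$H=1+O(\varepsilon^2)$. By Lemmas~\ref{lem:F} and~\ref{lem:H}, the Jacobian
$F_mH_\tau-F_\tau H_m$ is negative. It follows that $m'(0)=\tau'(0)=0$, so $E$
is a multiple of $q$. Since $L(q)=0$, we have $\mathcal Q(q)=P(q)>0$, and hence
$E=0$.
\end{proof}

\subsection{Counting the critical points}

Each of the four shapes is congruent to its mirror image. A shape with $k$
rotational symmetries therefore gives $24/k$ critical points on $\mathcal C$,
all with the same index.

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
By Theorem~\ref{thm:classification} and Propositions~\ref{prop:square-line}
and~\ref{prop:concave}, all critical points are nondegenerate. There are $6$
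squares of index $0$, $8$ centered triangles and $12$ collinear configurations
of index $2$, and $24$ nontrivial kites of index $1$ or $2$.

The manifold $\mathcal C$ is connected, and the sublevel sets of $f_A$ are
compact. Thus $\mathcal C$ has the homotopy type of a cell complex with one
$k$-cell for each critical point of index $k$ \cite[Theorem~3.5]{Milnor}. A
connected complex with six vertices has an edge, so some critical point has
index $1$. It can only be a nontrivial kite. Hence
\[
 M_A(s)=6+24s+(8+12)s^2=6+24s+20s^2 .\qedhere
\]
\end{proof}

\end{document}
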